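\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}

\title{Short proofs for flat-containing sets in $\F_2^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
How few points can a set $C\subseteq\F_2^r$ have if each point of the space
lies on a $d$-flat whose other points all belong to $C$? Blokhuis and Lev
estimated this minimum from both sides. We give short proofs of their
estimates, and extend the range of the bound $2^{(1/2+o(1))r}$ from
$d=o(\sqrt r\log r)$ to $d=o(r)$.
\end{abstract}

\maketitle

\section{Introduction}

A Kakeya set has a line for each direction. In the companion problem,
associated with the name of Nikodym, one asks for a line through each point,
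the point itself being allowed to lie outside the set. Blokhuis and Lev
\cite{BL} studied this problem over $\F_2$, with flats (affine subspaces) in
place of lines.

Let $0\le d\le r$ be integers. Following \cite{BL}, call $C\subseteq\F_2^r$
\emph{$d$-complete} if each $v\in\F_2^r$ has a $d$-flat $F_v$ with
  $$ v\in F_v\subseteq C\cup\{v\}, $$
and write $\gamma_r(d)$ for the minimum size of such a set. The complements of
$(r-d)$-complete sets are called \emph{$d$-non-blocking}, so that their maximum
size is
\begin{equation}\label{e:dual}
  \beta_r(d)=2^r-\gamma_r(r-d).
\end{equation}

No single theorem of \cite{BL} is designated as the main one. We take its main
result to be the two-sided estimate of $\gamma_r(d)$ for general $d$: the lower
bounds of Theorems 4 and $4'$ there, and the upper bounds of Theorems 5 and 6.
All four are proved below at full strength, as is the bound for $3$-flats
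\cite[Theorem~3]{BL}. The constructions for small co-dimension
\cite[Theorems 7--9]{BL} are not treated.

Section~\ref{s:credit} records the sources of the ideas. The lower and upper
bounds are stated, and compared with the originals, in Sections~\ref{s:lower}
and~\ref{s:upper}; Sections~\ref{s:proofsI} and~\ref{s:proofsII} contain the
proofs. No result of \cite{BL} is assumed, and the only outside tool is the tail
bound for the binomial distribution, used once.

\section{Background and attribution}\label{s:credit}

The only earlier proofs known to us are those of \cite{BL}.

Our general lower bound rests on the parity fact behind the first proof of
\cite[Theorem~4]{BL}, which in turn follows Dvir \cite{D}. We combine it with a
random ordering. This device is familiar from the proof of the Caro--Wei bound
\cite{AS}, and Tamo and Barg \cite[Theorem~2.1]{TB} use it in the same way to
bound the rate of a locally recoverable code. For $3$-flats, the two competing
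estimates and the interpolation between them are due to Blokhuis and Lev; we
only change the way the count is made.

The idea of producing a flat through $v$ by erasing coordinates of $v$ along the
words of a linear code is also theirs. We apply it to single coordinates rather
than to blocks, and allow the subspaces involved to be enlarged. A good code is
then found either by inspection or by the standard random choice that gives
Varshamov's bound \cite{V}.

\section{Non-existence results: complete sets are large}\label{s:lower}

The two binomial bounds of \cite{BL} are contained in one inequality.

\begin{theorem}\label{t:binomial}
If $r\ge d\ge0$, then
  $$ (1-2^{-d})\,\gamma_r(d)\ge\sum_{j=0}^{d-1}\binom rj. $$
\end{theorem}

Dropping the factor $1-2^{-d}$ gives \cite[Theorem~4]{BL}. Keeping it, and
applying the theorem with $r-d$ in place of $d$, we get from \eqref{e:dual}
  $$ (1-2^{d-r})\,\beta_r(d)
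       \le 2^r-2^d-\sum_{j=0}^{r-d-1}\binom rj
       = \sum_{j=0}^{d}\binom rj-2^d, $$
which is \cite[Theorem~$4'$]{BL}. The first of these already has a very short
proof in \cite{BL}, but the second takes a further argument with two families of
indicator polynomials. Here one count gives both.

\begin{theorem}\label{t:three}
If $r\ge3$, then $\gamma_r(3)>16464^{1/8}\cdot2^{3r/8}$.
\end{theorem}

This is \cite[Theorem~3]{BL} without the hypothesis $r\ge15$. We count all points
of the space, rather than those outside $C$, so there is no error term to remove
at the end.

\section{Constructions: small complete sets}\label{s:upper}

The first upper bound is exactly \cite[Theorem~5]{BL}.

\begin{theorem}\label{t:fixed}
Let $r\ge d\ge3$, and put $\eps_d:=1/(2(2^d-1))$. Then
  $$ \gamma_r(d)<(2^d-1)\,2^{2^{d-1}-3/2+\eps_d}\cdot2^{(1/2-\eps_d)r}. $$
\end{theorem}

The second is meant for $d$ growing with $r$.

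\begin{theorem}\label{t:growing}
If $r\ge d\ge3$, then
  $$ \gamma_r(d)<2^{r/2+2\sqrt{dr}}. $$
In particular, $\gamma_r(d)<2^{(1/2+o(1))r}$ whenever $d=o(r)$.
\end{theorem}

Since $\log_2r\le3r^{1/4}\le3(dr)^{1/4}$, we have
  $$ 2\sqrt{dr}\le2\cdot3^{2/3}\,(dr/\log_2r)^{2/3}<5\,(dr/\log_2r)^{2/3}. $$
Thus Theorem~\ref{t:growing} contains \cite[Theorem~6]{BL}, which asserts that
$\gamma_r(d)<2^{r/2+K(dr/\log_2r)^{2/3}}$ for some absolute constant $K$.

The saving is greatest here. In \cite{BL}, a code of length $n$ and distance
$\mu$ is spread over $n$ blocks of coordinates, and rounding the block sizes
costs a factor of $2^{n-\mu}$. The length must therefore be balanced against the
distance, and the largest weight must be controlled too. This is done with dual
BCH codes and the Carlitz--Uchiyama bound, a consequence of Weil's theorem on
curves. Our argument has no blocks, no parameters to balance and no condition on
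the largest weight, and it needs none of this theory. On the other hand, the set
it gives for Theorem~\ref{t:growing} is not explicit, whereas that of \cite{BL}
is.

\section{Proofs, I: lower bounds}\label{s:proofsI}

In both proofs, $C$ is a complete set with a fixed choice of the flats $F_v$.

\begin{proof}[Proof of Theorem \ref{t:binomial}]
We may assume $d\ge1$. Let $N$ be the number of sets $I\subseteq\{1,\dots,r\}$
with $|I|<d$, and for $v\in\F_2^r$ put
  $$ \varphi(v):=\Big(\prod_{i\in I}v_i\Big)_{|I|<d}\in\F_2^N. $$
These vectors span $\F_2^N$, since those with $v$ of weight less than $d$ form a
unitriangular matrix. Their sum over any $d$-flat is zero, since on a $d$-flat
the $|I|<d$ equations $v_i=1$ $(i\in I)$ have an even number of solutions.

List the points of $C$ in uniformly random order, followed by the other points of
$\F_2^r$. Cross out $v$ if it comes last among the points of $F_v$. For such $v$,
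the vector $\varphi(v)$ is a sum of images of earlier points. Hence the images of
the surviving points still span $\F_2^N$, and at least $N$ points survive. But a
point outside $C$ never survives, and a point $v\in C$ survives with probability
$1-2^{-d}$, as $F_v\subseteq C$. Taking expectations gives
$(1-2^{-d})|C|\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
For non-zero $s\in\F_2^r$ let
  $$ A_s:=\{v\colon v+s\in F_v\},\qquad C_s:=C\cap(C+s). $$
Then $\sum_s|A_s|=7\cdot2^r$ and $\sum_s|C_s|<|C|^2$. Also, $A_s+s\subseteq C$,
so that $|A_s|\le|C|$.

We claim that $48|A_s|\le|C_s|^3$. Give to each $v\in A_s$ the ordered triples in
$C_s^3$ with sum $v$ and, if $v\notin C$, also those with sum $v+s$. In the latter
case $v+s\notin A_s$, so no triple is given twice. If $v\in C$, then
$F_v\subseteq C_s$, and $v$ receives $64$ triples from $F_v^3$. If $v\notin C$,
then $F_v\setminus\{v,v+s\}$ consists of three pairs $\{x,x+s\}\subseteq C_s$.
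One point from each pair, taken in any order, gives a triple with sum $v$ or
$v+s$; so $v$ receives at least $3!\cdot2^3=48$ triples. This proves the claim.

It follows that $48|A_s|^3\le|C|^2|C_s|^3$. Taking cube roots and summing over
$s$, we obtain $48^{1/3}\cdot7\cdot2^r<|C|^{8/3}$; and $48\cdot7^3=16464$.
\end{proof}

\section{Proofs, II: upper bounds}\label{s:proofsII}

Both upper bounds come from the following statement.

\begin{lemma}
Let $r\ge d\ge2$, let $m\ge d$ be real, and let $\ell_1,\dots,\ell_r$ be linear
forms on $\F_2^d$, at most $m$ of which vanish at any given non-zero point. Then
$\gamma_r(d)<(2^d-1)\,2^m$.
\end{lemma}

\begin{proof}
For each non-zero $t\in\F_2^d$, the vectors of $\F_2^r$ supported on
$\{i\colon\ell_i(t)=0\}$ form a subspace of dimension at most $m$. Enlarge it, if
necessary, to a subspace $W_t$ with $d\le\dim W_t\le m$. Let $C$ be the union of
the $W_t$. As they all contain $0$, we have $|C|<(2^d-1)\,2^m$.

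A point $v\in C$ lies in some $W_t$, and hence on a $d$-flat inside $C$. For
$v\notin C$, consider the affine map $f\colon\F_2^d\to\F_2^r$ given by
  $$ f(t):=\big(v_1(1+\ell_1(t)),\,\dots,\,v_r(1+\ell_r(t))\big). $$
We have $f(0)=v\notin C$, while $f(t)\in W_t\subseteq C$ for every $t\ne0$. In
particular $f(t)\ne f(0)$ for $t\ne0$, so $f$ is injective, and its image is the
required $d$-flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Let $\ell_1,\dots,\ell_r$ run cyclically through the $n:=2^d-1$ non-zero forms.
Of these $n$ forms, $2^{d-1}-1=(1/2-\eps_d)n$ vanish at any given $t\ne0$, and
$2^{d-1}-1\ge d$. So the lemma applies with
  $$ m:=(2^{d-1}-1)\lceil r/n\rceil\le(1/2-\eps_d)(r+n-1)
       =(1/2-\eps_d)r+2^{d-1}-3/2+\eps_d. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:growing}]
Choose $\ell_1,\dots,\ell_r$ independently and uniformly among all linear forms.
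The number $X$ of them vanishing at a given $t\ne0$ is binomial with parameters
$r$ and $1/2$, so $\Pr(X\ge r/2+\lambda)\le e^{-2\lambda^2/r}$ for all $\lambda>0$
by Hoeffding's inequality \cite[Theorem~1]{H}. For $\lambda=\sqrt{dr}$ this bound
is $e^{-2d}<2^{-d}$. As there are fewer than $2^d$ points $t\ne0$, some choice of
the forms satisfies the hypothesis of the lemma with $m:=r/2+\sqrt{dr}\ge d$.
Hence $\gamma_r(d)<2^{d+m}\le2^{r/2+2\sqrt{dr}}$.
\end{proof}

\end{document}
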